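\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\title{Sharp visibility estimates at all frequencies for approximate cloaking with a Drude-Lorentz refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximate cloak for the Helmholtz equation in $\RR^d$, $d=2,3$, that is obtained by blowing up a ball of radius $\eps$ to a soft obstacle and adding a Drude-Lorentz term, with resonant frequency $k_\eps$, to the index of the cloaking layer. Cakoni, Hovsepyan and Vogelius proved that it cloaks on bounded frequency bands if $k_\eps^2\gtrsim\eps^{-3}$ ($d=3$) or $k_\eps^2\gtrsim|\ln\eps|/\eps$ ($d=2$). We remove both the growth condition and the bound on the frequency, and we determine the size of the scattered field up to constant factors. On a bounded band it is $\eps+k_\eps^{-2}$ for $d=3$ and $1/|\ln\eps|+k_\eps^{-2}$ for $d=2$. For the radial cloak we find the worst-case visibility at every wave number $k>0$. For plane waves we obtain matching upper and lower bounds for the near and far fields, uniformly up to $k=\infty$ and through the resonance. In particular, for $k$ bounded away from zero, the scattering cross section tends to zero with $\eps$ exactly when $|k-k_\eps|\to\infty$. Apart from the two-dimensional low frequency formula, the results hold for non-radial cloaks as well.
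\end{abstract}

\section{Introduction}

The subject of this paper is the exact degree of invisibility achieved by a dispersive transformation cloak for the Helmholtz equation in two or three dimensions. Cloaking by a change of variables goes back to Greenleaf, Lassas and Uhlmann \cite{GLU}, Pendry, Schurig and Smith \cite{PSS} and Leonhardt \cite{Le}. In its regularized form \cite{KSVW,KOVW} one blows up a ball of small radius $\eps$, so that the device scatters like that ball. For non-dispersive cloaks, estimates covering all frequencies are due to Nguyen and Vogelius \cite{NV12}. The same authors studied in \cite{NV16} a cloak whose refractive index contains a Drude-Lorentz term $\sigma_\eps(k)$, for the wave equation with exterior sources. General limitations on broadband passive cloaking in the quasistatic regime are found in \cite{CM,CMW}.

The closest earlier work is that of Cakoni, Hovsepyan and Vogelius \cite{CHV}, whose model we adopt. They show that every incident wave is scattered. They also show that, on a bounded band of wave numbers, the scattered field and its far field pattern are $O(\eps)$ for $d=3$ and $O(1/|\ln\eps|)$ for $d=2$, provided the resonant frequency satisfies $k_\eps^2>c_*\eps^{-3}$ and $k_\eps^2>c_*|\ln\eps|/\eps$, respectively. When the change of variables is undone, the Drude-Lorentz term becomes a potential of size $k^2|\sigma_\eps(k)||x|^{1-d}$ outside the small ball. The growth conditions of \cite{CHV} make the supremum of this potential small, so that a Neumann series converges.

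We ask how large the scattered field really is, for arbitrary $\eps$, $k$ and $k_\eps$, and we answer with upper and lower bounds of the same order. In three dimensions, for example, the worst-case visibility is comparable to $\min\{1,\eps(1+k)+k^2|\sigma_\eps(k)|\}$ for all $k>0$. It follows that the scheme cloaks on a bounded band if and only if $k_\eps\to\infty$, however slowly. The rates of \cite{CHV} hold if and only if $k_\eps^2\gtrsim1/\eps$ for $d=3$, and $k_\eps^2\gtrsim|\ln\eps|$ for $d=2$. Measured by the scattering cross section, the cloak is effective at all frequencies outside a window of bounded width around $k_\eps$.

On a bounded band, the improved upper bound is essentially a consequence of Hardy's inequality. The main difficulty lies at higher frequencies. There the potential may be an arbitrarily large multiple of the Hardy potential, and it can no longer be treated as a perturbation. We single out a ball $B_\rho$ in which the potential is strong, and prove that outside this ball the resolvent obeys the same estimate as in free space. Exterior estimates of this kind originate with Burq \cite{Bu} and Cardoso and Vodev \cite{CV}, and we use the spherical energy method in the form given by Datchev \cite{Da}; see \cite{Ob,Sh} for versions with milder singularities at the origin. To absorb a large, non-radial inverse square singularity we combine that method with the gaps in the spectrum of the sphere, a device familiar from strong unique continuation for such potentials (cf. \cite{Pa}). Cutting out the region of strong interaction in order to bound a cross section is in the spirit of Enss and Simon \cite{ES}. For the lower bounds we must also exclude cancellation between the small ball and the dispersive layer. Such cancellation does occur as $k\to0$, and for the radial cloak in the plane it appears in the final formula.

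\section{Preliminaries}

We write $B_r$ for the open ball of radius $r$ about the origin, $S_r=\partial B_r$, and $\|\cdot\|_U$ for the norm of $L^2(U)$. Throughout, $d\in\{2,3\}$, $0<\eps\le\frac14$, $k>0$ and $k_\eps>\frac12$. We fix $R>2$ and set $\CO=B_R\setminus\overline B_2$.

Let $D\Subset\Omega$ be Lipschitz domains with $B_1\subset\Omega\subset B_2$. Let $F$ be a bi-Lipschitz map of $\RR^d\setminus B_\eps$ onto $\RR^d\setminus D$ that is the identity outside $\Omega$. Put $\omega=|\det DF|$ in $\Omega\setminus B_\eps$ and $\omega=0$ elsewhere. We assume that, for a constant $\Lambda$,
\begin{equation}\label{H1}
\Lambda^{-1}\le|x|^{d-1}\omega(x)\le\Lambda\qquad\text{in }\Omega\setminus B_\eps .
\end{equation}
For the results on plane waves with $d=3$ we assume in addition that
\begin{equation}\label{H2}
\omega\text{ is Lipschitz and }|\nabla\omega(x)|\le\Lambda|x|^{-3}\qquad\text{in }B_1\setminus\overline B_\eps .
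\end{equation}
The \emph{radial cloak} of \cite{CHV} has $D=B_1$, $\Omega=B_2$ and
\[
F(x)=\frac{2-2\eps+|x|}{2-\eps}\,\frac{x}{|x|},\qquad
\omega(x)=\frac{(2-2\eps+|x|)^{d-1}}{(2-\eps)^d|x|^{d-1}}\qquad\text{in }B_2\setminus B_\eps .
\]
It satisfies both assumptions with an absolute $\Lambda$. Composing it with a fixed smooth diffeomorphism that is the identity outside $B_2$ gives non-radial examples.

The region $D$ is soft, and the layer $\Omega\setminus D$ has the coefficients
\[
A_c=\frac{DF\,DF^T}{|\det DF|}\circ F^{-1},\qquad q_c=\frac1{|\det DF|}\circ F^{-1}+\sigma_\eps(k),\qquad
\sigma_\eps(k)=\frac1{k_\eps^2-k^2-ik},
\]
while $A_c=I$ and $q_c=1$ outside $\Omega$. An \emph{incident field} is a solution $u^i$ of $(\Delta+k^2)u^i=0$ in $\RR^d$. The total field $u_c$ solves $\operatorname{div}(A_c\nabla u_c)+k^2q_cu_c=0$ outside $D$ and vanishes on $\partial D$. Outside $B_2$ it equals $u^i+u^s$, where $u^s$ is radiating, i.e., satisfies the Sommerfeld condition. Changing variables in the weak formulation, we see that $u=u_c\circ F$ satisfies
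\begin{equation}\label{main}
(\Delta+k^2+V)u=0\ \text{ in }\RR^d\setminus\overline B_\eps,\qquad u=0\ \text{ on }S_\eps,\qquad u=u^i+u^s\ \text{ outside }B_2,
\end{equation}
with $V=\lambda\omega$ and $\lambda=k^2\sigma_\eps(k)$. Setting $\eta=k|\sigma_\eps(k)|$, we have
\begin{equation}\label{lambda}
0<\eta\le1,\qquad|\lambda|=k\eta\le8k^2,\qquad\im\lambda=k\eta^2 .
\end{equation}
Since $V$ is bounded and $\im V\ge0$, the problem \eqref{main} is uniquely solvable. We denote by $u_0=u^i+u^{is}$ the solution with $V$ replaced by $0$, so that $u^{is}$ is the field scattered by the bare ball $B_\eps$. Functions vanishing on $S_\eps$ are extended by zero to $B_\eps$, and $\|w\|_\omega^2=\int\omega|w|^2$.

The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The constants depend only on $\Lambda$ and $R$, and also on $k_-$ whenever we assume $k\ge k_->0$. They never depend on $\eps$, $k$ or $k_\eps$.

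We now collect some standard facts. Let $\Phi_k(r)=e^{ikr}/(4\pi r)$ for $d=3$ and $\Phi_k(r)=\frac i4H_0(kr)$ for $d=2$, where $H_\nu=H_\nu^{(1)}$ is the Hankel function. The Agmon-H\"ormander estimate \cite{AH}, after scaling, gives
\begin{equation}\label{AH}
\|\Phi_k*f\|_{B_r}\lesssim k^{-1}\sqrt{rs}\,\|f\|_{B_s}\qquad\text{if }\operatorname{supp}f\subset\overline B_s,\quad r,s\ge1/k .
\end{equation}
If $(\Delta+k^2)w=-f$ in $U$, and $U'\subset U$ has distance at least $t$ from $\partial U$, then
\begin{equation}\label{Cacc}
\|\nabla w\|_{U'}\lesssim(k+t^{-1})\|w\|_U+k^{-1}\|f\|_U .
\end{equation}
By Hardy's inequality for $d=3$, and by Sobolev's for $d=2$,
\begin{equation}\label{Hardy}
\big\||x|^{\frac{1-d}2}w\big\|_{B_r}\le C_r\|w\|_{H^1(B_r)} .
\end{equation}

For a second incident field $v$ and $r>2$, let
\[
\CI(v)=\int_{S_r}(u^s\partial_rv-v\,\partial_ru^s)\,ds,\qquad\CA(\hat x)=\CI(e^{-ik\hat x\cdot y}),\quad\hat x\in S_1,
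\]
and define $\CI_0$, $\CA_0$ in the same way with $u^{is}$ in place of $u^s$. The far field pattern $u^\infty(\hat x)=\lim_{r\to\infty}r^{\frac{d-1}2}e^{-ikr}u^s(r\hat x)$ equals $\gamma\CA(\hat x)$, where $\gamma=1/(4\pi)$ for $d=3$ and $\gamma=e^{i\pi/4}/\sqrt{8\pi k}$ for $d=2$ \cite{CK}. Fix $\zeta\in C_c^\infty(B_R)$ equal to $1$ near $\overline B_2$. Green's formula and \eqref{Cacc} yield
\begin{equation}\label{pair}
\CI(v)=-\int_\CO u^s\,[\Delta,\zeta]v,\qquad|\CI(v)|\lesssim(1+k)\|u^s\|_\CO\|v\|_{B_R}.
\end{equation}

From Nicholson's formula \cite[\S13.74]{Wa} we know that $|H_0(x)|$ decreases, that $x|H_0(x)|^2$ increases to $2/\pi$, and that for $\nu\ge\frac12$ the function $x|H_\nu(x)|^2$ is non-increasing, with
\begin{equation}\label{Nich}
\frac2{\pi x}\le|H_\nu(x)|^2\le\frac2{\pi\sqrt{x^2-\nu^2}}\qquad(x>\nu).
\end{equation}
Expanding in spherical harmonics, we deduce that for a radiating solution $w$ of the Helmholtz equation in $|x|>r_1$,
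\begin{equation}\label{mono}
r\mapsto\|w(r\,\cdot)\|_{S_1}/|\Phi_k(r)|\quad\text{is non-increasing for }r\ge r_1 .
\end{equation}
In particular $\|u^\infty\|_{S_1}\lesssim\|u^s\|_\CO$ for $k\ge k_-$.

Finally, let $Z_\ell$ be a real spherical harmonic of degree $\ell$ and norm one, let $\nu=\ell+\frac d2-1$, and consider the incident fields $v_\ell(x)=\sqrt k\,|x|^{1-\frac d2}J_\nu(k|x|)Z_\ell(x/|x|)$. They satisfy
\begin{equation}\label{vl}
\|v_\ell\|_{B_r}^2\le2r\quad(r>0),\qquad\|v_\ell\|^2_{B_{2r}\setminus B_r}\gtrsim r\quad(\ell\ge1,\ kr\ge2\nu).
\end{equation}
Indeed, $\|v_\ell\|^2_{B_r}=k^{-1}\int_0^{kr}xJ_\nu^2\,dx$. For the upper bound use $\int_0^\infty J_\nu^2\,dx/x=1/(2\nu)$ when $x<\nu$, and the bounds on $|H_\nu|$ when $x>\nu$. For the lower bound write $J_\nu=|H_\nu|\cos\theta_\nu$, and note that $\theta_\nu'=2/(\pi x|H_\nu|^2)\in[\sqrt3/2,1]$ for $x\ge2\nu$.

\section{Main Results}

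We measure the performance of the cloak by its \emph{visibility}
\[
\CV=\sup\big\{\|u^s\|_{L^2(B_R\setminus B_2)}:\ \|u^i\|_{L^2(B_R)}\le1\big\}.
\]
The small ball enters the estimates through $\beta$ and $\alpha$, and the Drude-Lorentz term through $\eta=k|\sigma_\eps(k)|$ and $\delta$, where
\[
\beta=\frac{|\Phi_k(1)|}{|\Phi_k(\eps)|}=
\begin{cases}\eps,&d=3,\\[2pt] \dfrac{|H_0(k)|}{|H_0(\eps k)|},&d=2,\end{cases}
\qquad
b(k)=\begin{cases}1,&d=3,\\[2pt] \dfrac{1+|\ln k|}{1+k},&d=2,\end{cases}
\]
\[
\alpha=(1+k)^{\frac{d-1}2}\beta,\qquad\delta=k^2b(k)|\sigma_\eps(k)| .
\]
Our first theorem concerns arbitrary incident waves. No relation between $\eps$, $k$ and $k_\eps$ is assumed.

\begin{theorem}\label{T1}
Suppose that \eqref{H1} holds.
\begin{enumerate}
\item[(i)] For every $k>0$ and every incident field,
\[
\|u^s\|_{L^2(B_R\setminus B_2)}\lesssim\beta\|u^i\|_{L^\infty(S_\eps)}+\min\{1,\delta\}\|u^i\|_{L^2(B_R)} .
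\]
\item[(ii)] If $d=3$ and $k>0$, or if $d=2$ and $k\ge k_-$, then
\[
\CV\asymp\min\{1,\alpha+\delta\}.
\]
\item[(iii)] If $d=2$, $0<k\le1$ and the cloak is the radial one, then
\[
\CV\asymp k^2|\sigma_\eps(k)|+|\Phi_k(1)|\,\Big|3\pi k^2\sigma_\eps(k)-\frac1{\Phi_k(\eps)}\Big| .
\]
\end{enumerate}
\end{theorem}

At high frequency the worst incident waves are those that concentrate near the origin. Plane waves are scattered much less, as the second theorem shows.

\begin{theorem}\label{T2}
Suppose that \eqref{H1} holds, and also \eqref{H2} if $d=3$. Let $k\ge k_-$, let $u^i=e^{ik\theta\cdot x}$ with $\theta\in S_1$, and put $L=\ln(2+\min\{k,1/\eta\})$. Then
\begin{equation}\label{T2a}
\|u^s\|_{L^2(B_R\setminus B_2)}\asymp\|u^\infty\|_{L^2(S_1)}\asymp
\begin{cases}\eps+\eta\sqrt L,&d=3,\\ \beta+\eta,&d=2,\end{cases}
\end{equation}
and
\begin{equation}\label{T2b}
\|u^\infty\|_{L^\infty(S_1)}\asymp\beta+k^{\frac{d-1}2}(\beta^2+\eta).
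\end{equation}
\end{theorem}

The following two consequences hold under the geometric assumptions of Theorem~\ref{T2}, with $\Lambda$ independent of $\eps$. The first is the optimal form of \cite[Theorem 3.5]{CHV}.

\begin{corollary}[Broadband approximate cloaking]\label{C1}
For $k\in[k_-,k_+]$, with constants depending also on $k_+$,
\[
\CV\asymp\sup_{\|u^i\|_{L^2(B_R)}\le1}\|u^\infty\|_{L^\infty(S_1)}\asymp\frac1{k_\eps^2}+
\begin{cases}\eps,&d=3,\\1/|\ln\eps|,&d=2,\end{cases}
\]
and this order is attained by every plane wave. Thus $\CV\to0$ as $\eps\to0$ if and only if $k_\eps\to\infty$. Moreover, $\CV=O(\eps)$ for $d=3$ if and only if $k_\eps^2\gtrsim1/\eps$, and $\CV=O(1/|\ln\eps|)$ for $d=2$ if and only if $k_\eps^2\gtrsim|\ln\eps|$.
\end{corollary}

\begin{corollary}[The cloaked frequencies]\label{C2}
Let $\eps\to0$, and let $k\ge k_-$ and $k_\eps$ depend on $\eps$ in any way.
\begin{enumerate}
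\item[(i)] For plane waves, $\|u^\infty\|_{L^2(S_1)}\to0$ if and only if $|k-k_\eps|\to\infty$.
\item[(ii)] For $d=3$, $\CV\to0$ if and only if $\eps k\to0$ and $k/k_\eps\to0$.
\item[(iii)] For $d=2$, $\CV\to0$ if and only if $\eps k\to0$ and $|k-k_\eps|/\ln(2+k)\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] In \cite[Theorem 3.3]{CHV} the role of $|\sigma_\eps(k)|$ in Theorem~\ref{T1}(i) is played by a quantity of size $\eps^{1-d}|\sigma_\eps(k)|$. That theorem also requires $\eps k$ to be bounded and the resulting error term to be small.
\item[(ii)] The two terms in the last modulus of Theorem~\ref{T1}(iii) can cancel. If $k_\eps=1$, $k\to0$ and $\re\Phi_k(\eps)=1/(3\pi k^2)$, then $\CV\asymp k^2$ while $\delta\asymp k^2|\ln k|$. So the restriction $k\ge k_-$ in part (ii) is needed when $d=2$.
\item[(iii)] In the limit $k\to0$ we claim only the upper bound of Theorem~\ref{T1}(i) for individual plane waves, and for non-radial cloaks in the plane.
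\end{enumerate}
\end{remark}

In Sections~\ref{Sabs} and \ref{Sscat} we assume $k\ge k_-$. Small wave numbers are treated in the Appendix.

\section{Absorption in the cloak}\label{Sabs}

Near the resonance $\eta$ is of order one, and the loss in the layer controls the scattered field from both sides. The lower bound below is a quantitative version of the fact, proved in \cite{CHV}, that every incident wave scatters.

\begin{lemma}\label{Labs}
For every incident field,
\begin{equation}\label{abs}
\eta^2\|u^i\|_\Omega^2\lesssim k^{-1}\im\CI(\overline{u^i})\lesssim\|u^s\|_\CO\|u^i\|_{B_R},\qquad
\|u^s\|_\CO\lesssim\eta^{-2}\|u^i\|_{B_R}.
\end{equation}
In particular, $\CV\gtrsim\eta^2$.
\end{lemma}

\begin{proof}
Multiplying \eqref{main} by $\bar u$, integrating over $B_r\setminus B_\eps$ and using \eqref{lambda}, we obtain the optical theorem
\begin{equation}\label{opt}
\im\CI(\overline{u^i})=k\|u^\infty\|_{S_1}^2+k\eta^2\|u\|_\omega^2 .
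\end{equation}
Let $\chi$ be smooth, equal to $0$ in $B_{1/2}$ and to $1$ outside $B_{3/4}$. The function $\chi u-u^i$ is radiating, and
\[
(\Delta+k^2)(\chi u-u^i)=[\Delta,\chi]u-V\chi u\qquad\text{in }\RR^d .
\]
By \eqref{H1} and \eqref{Cacc}, the right-hand side has $L^2$ norm $\lesssim k\|u\|_\omega$. Hence \eqref{AH} gives $\|\chi u-u^i\|_{B_R}\lesssim\|u\|_\omega$, and so $\|u^i\|_\Omega+\|u^s\|_\CO\lesssim\|u\|_\omega$. Together with \eqref{opt} and \eqref{pair} this proves \eqref{abs}. The last assertion follows by taking a plane wave.
\end{proof}

\section{The scattering estimates}\label{Sscat}

\subsection{The resolvent and the three regimes}

For compactly supported $f\in L^2$, let $Gf$ be the radiating solution of $(\Delta+k^2+V)w=-f$ in $\RR^d\setminus\overline B_\eps$ that vanishes on $S_\eps$. Let $G_0$ be the same operator for $V=0$. We set
\[
r_0=4\eps+\frac2k,\qquad\mu(\rho)=\begin{cases}1/\rho,&d=3,\\ \ln(2+1/\rho),&d=2,\end{cases}\qquad\kappa=\eta\,\mu(r_0).
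\]
We shall work at a scale $\rho$ with $r_0\le\rho\lesssim1$; note that then $\rho^{\frac{d-1}2}\mu(\rho)\lesssim1$. Let $\rho_j=2^j\rho$, $A_0=B_\rho\setminus B_\eps$, and $A_j=B_{\rho_j}\setminus B_{\rho_{j-1}}$ for $j\ge1$. With the weight $h(x)=\max\{1,\rho/|x|\}^{\frac{d-1}2}$ define
\[
\|w\|_X=\sup_{j\ge0}\rho_j^{-1/2}\|hw\|_{A_j},\qquad\|f\|_Y=\sum_{j\ge0}\rho_j^{1/2}\|f/h\|_{A_j}.
\]
Then $|\int_{|x|>\eps} fw|\le\|f\|_Y\|w\|_X$ and $\|w\|_\CO\lesssim\|w\|_X$. On $A_j$ we have $|V|/h^2\lesssim k\eta\rho_j^{1-d}$. Summing over the shells that meet $B_2$ gives
\begin{equation}\label{VXY}
\|Vw\|_Y\lesssim k\eta\,\mu(\rho)\|w\|_X .
\end{equation}
If $|w|\le1$, the shell $A_j$ contributes at most $Ck\eta\rho_j^{(3-d)/2}$ to $\|Vw\|_Y$. Therefore
\begin{equation}\label{Vbdd}
\|Vw\|_Y\lesssim k\eta\,\big(\ln(2+1/\rho)\big)^{d-2},\qquad\|1_{B_{2\rho}}Vw\|_Y\lesssim k\eta\qquad\text{if }|w|\le1 .
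\end{equation}
From now on $\chi$ is a fixed smooth function of $|x|/\rho$ with values in $[0,1]$, equal to $0$ in $B_\rho$ and to $1$ outside $B_{2\rho}$. If $(\Delta+k^2)w=-f$ in $B_{3\rho}$, then by \eqref{Cacc}
\begin{equation}\label{comm}
\|[\Delta,\chi]w\|_Y\lesssim\rho^{-1/2}\big(k\|w\|_{B_{3\rho}}+k^{-1}\|f\|_{B_{3\rho}}\big).
\end{equation}
The asymptotics of $H_0$ show that $\alpha\asymp\eps k$ for $d=3$ and $\alpha\asymp1/|H_0(\eps k)|$ for $d=2$. Consequently
\begin{equation}\label{sizes}
\eps k\lesssim\alpha\lesssim 1\ \text{ if }\eps k\le1,\qquad\alpha\asymp(\eps k)^{\frac{d-1}2}\ \text{ if }\eps k\ge1,\qquad r_0^{\frac{d-1}2}\asymp k^{\frac{1-d}2}+\beta .
\end{equation}
Also $\eps\le\beta\le1$ for all $k>0$, by the monotonicity properties of $H_0$.

The proofs of the theorems rest on the next three lemmata, which are established in Sections~\ref{Sres}--\ref{Sorth}.

\begin{lemma}\label{Lres}
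There is a constant $c_0=c_0(\Lambda)\in(0,\frac12)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\rho=r_0$, then $k\|G_0f\|_X\lesssim\|f\|_Y$. If moreover $\kappa\le c_0$, then $k\|Gf\|_X\lesssim\|f\|_Y$.
\item[(ii)] If $\rho\ge r_0/c_0$, $\eta\mu(\rho)\le c_0$ and $f=0$ in $B_\rho$, then $k\|1_{\{|x|>\rho\}}Gf\|_X\lesssim\|f\|_Y$.
\end{enumerate}
The implicit constants are independent of $\rho$.
\end{lemma}

\begin{lemma}\label{Lball}
Let $\CV_0$ be the visibility of the bare ball, defined with $u^{is}$ in place of $u^s$.
\begin{enumerate}
\item[(i)] $\|u^{is}\|_\CO\lesssim\beta\|u^i\|_{L^\infty(S_\eps)}$, and for $\rho=r_0$, $\|u^{is}\|_X\lesssim\big(\beta r_0^{\frac{d-1}2}\big)^{1/2}\|u^i\|_{L^\infty(S_\eps)}$.
\item[(ii)] $\CV_0\asymp\min\{1,\alpha\}$. If $\eps k\le1$ and $u^i=v_1$, then $|\CI_0(v_1)|\lesssim k(\eps k)^2$.
\item[(iii)] Let $u^i$ be a plane wave and put $a_0=k\beta r_0^{\frac{d-1}2}$. Then
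\[
\|\gamma\CA_0\|_{S_1}\gtrsim\beta,\qquad\|\CA_0\|_{L^\infty}\asymp a_0,\qquad\|\nabla\CA_0\|_{L^\infty}\lesssim\eps k\,a_0 .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lorth}
Let $d=3$, assume \eqref{H2}, and let $u^i$ be a plane wave. Then
\[
\|\Phi_k*(\chi Vu^i)\|_{B_r}\lesssim\eta\sqrt{r\ln(2+1/\rho)}\qquad\text{for all }r\ge\rho .
\]
\end{lemma}

The function $\mu$ decreases and $\rho\mu(\rho)$ is non-decreasing. Thus
\begin{equation}\label{rho}
\eta\mu(\rho)=t<\kappa\quad\Longrightarrow\quad\rho\ge r_0\,\kappa/t .
\end{equation}
Let $\eta_0=c_0^2/\mu(\frac14)$. All values of the parameters are covered by the following regimes.
\begin{itemize}
\item[(W)] \emph{Weak coupling:} $\kappa\le c_0$. We take $\rho=r_0$ and use Lemma~\ref{Lres}(i).
\item[(S)] \emph{Strong coupling:} $\kappa>c_0$ and $\eta\le\eta_0$. We define $\rho\le\frac14$ by $\eta\mu(\rho)=c_0^2$. Then Lemma~\ref{Lres}(ii) applies by \eqref{rho}, and $\beta\lesssim r_0^{\frac{d-1}2}\le\rho^{\frac{d-1}2}\lesssim\eta$.
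\item[(R)] \emph{Resonance:} $\eta>\eta_0$. Here we use Lemma~\ref{Labs}.
\end{itemize}
For $d=3$, in both (W) and (S), we have $\rho\ge\max\{1/k,\eta\}$ and hence $\ln(2+1/\rho)\le L$.

The lower bounds will be derived from two Born-type approximations.

\begin{lemma}\label{LBorn}
Let $u^i$ and $v$ be incident fields, and let $v^{is}$ be the field scattered by the bare ball when $v$ is incident.
\begin{enumerate}
\item[(i)] In the regime (W), suppose that $\|u^{is}\|_X,\|v^{is}\|_X\le p$ and $\|Vu^i\|_Y,\|Vv\|_Y\le kq$. Then
\[
\Big|\CI(v)-\CI_0(v)-\int Vu^iv\Big|\lesssim k(p+q)(q+\kappa p).
\]
\item[(ii)] Let $\rho\le\frac14$ be as in Lemma~\ref{Lres}(ii). Suppose that $\|u^i\|_{B_{3\rho}},\|v\|_{B_{3\rho}}\le p\sqrt\rho$ and $\|V\chi u^i\|_Y,\|V\chi v\|_Y\le kq$. Then
\[
\Big|\CI(v)-\int V\chi^2u^iv\Big|\lesssim k(p+q)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Green's formula to $u-u_0$ and $v+v^{is}$. The boundary pairing of two radiating solutions vanishes, so
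\begin{equation}\label{Green}
\CI(v)-\CI_0(v)=\int Vu\,(v+v^{is}).
\end{equation}
The quantity to be estimated is therefore $\int V(u-u^i)(v+v^{is})+\int Vu^iv^{is}$. By \eqref{VXY}, $\|V(v+v^{is})\|_Y$ and $\|Vu_0\|_Y$ are $\lesssim k(q+\kappa p)$. Since $u-u^i=u^{is}+G(Vu_0)$, we also have $\|u-u^i\|_X\lesssim p+q$, and the claim follows.

(ii) Let $f=[\Delta,\chi]u^i+V\chi u^i$ and $\tilde f=[\Delta,\chi]v+V\chi v$. Both vanish in $B_\rho$, and by \eqref{comm} their $Y$-norms are $\lesssim k(p+q)$. We have $u-\chi u^i=Gf$, and Green's formula for this function and $\chi v$ gives
\[
\CI(v)=\int V\chi^2u^iv+\int\chi v\,[\Delta,\chi]u^i+\int\tilde f\,Gf .
\]
The second term is $O(kp^2)$ by \eqref{comm}. The third is $O(k(p+q)^2)$ by Lemma~\ref{Lres}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{T1} for $k\ge k_-$}

We have $\delta\asymp\eta\mu(1/k)$. Thus $\eta+\kappa\lesssim\delta$, and $\kappa\asymp\delta$ when $\eps k\le1$. Since $\alpha\gtrsim1$ when $\eps k\ge1$,
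\begin{equation}\label{kd}
\min\{1,\alpha+\delta\}\asymp\min\{1,\alpha+\kappa\}.
\end{equation}

\medskip\noindent\textbf{Upper bounds.} Let $f=[\Delta,\zeta]u^i$. This function is supported in $\CO$, and $\|f\|_Y\lesssim k\|u^i\|_{B_R}$. By uniqueness,
\begin{equation}\label{cut}
u=(1-\zeta)u^i-Gf,\qquad u_0=(1-\zeta)u^i-G_0f .
\end{equation}
In the regime (W) we write $u-u_0=G(Vu_0)=-G(VG_0f)$. Lemma~\ref{Lres}(i) and \eqref{VXY} give
\begin{equation}\label{diffW}
\|u^s-u^{is}\|_\CO\lesssim\kappa\|u^i\|_{B_R}.
\end{equation}
In the other two regimes $\delta\gtrsim1$, and $\|u^s\|_\CO\lesssim\|u^i\|_{B_R}$. This follows from \eqref{cut} and Lemma~\ref{Lres}(ii) in (S), and from Lemma~\ref{Labs} in (R). In view of Lemma~\ref{Lball}, we have proved (i) and the upper bound in (ii).

\medskip\noindent\textbf{Lower bound.} If $\kappa\le c\min\{1,\alpha\}$ for a sufficiently small constant $c$, then \eqref{diffW} and Lemma~\ref{Lball}(ii) give $\CV\gtrsim\min\{1,\alpha\}$, which suffices by \eqref{kd}. So we may assume $\min\{1,\alpha\}\lesssim\kappa$, and we must show that $\CV\gtrsim\min\{1,\kappa\}$. Let $\vartheta\le c_0$ be a small constant.

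\smallskip
$\bullet$ Suppose $\kappa\le\vartheta$. For small $\vartheta$, \eqref{sizes} shows that $\eps k\le1$, $r_0\asymp1/k$ and $\eps k\lesssim\alpha\lesssim\kappa$. Take $u^i=v=v_1$. Since $|v_1(x)|\lesssim k^{\frac{d-1}2}\min\{1,k|x|\}$, we have $\|v_1\|_X\lesssim1$ by \eqref{vl}, and $\|u^{is}\|_X\lesssim\eps k$ by Lemma~\ref{Lball}(i). Hence Lemma~\ref{LBorn}(i) applies with $p,q\lesssim\kappa$. Using also Lemma~\ref{Lball}(ii), we get
\[
\CI(v_1)=\lambda\|v_1\|_\omega^2+O(k\kappa^2).
\]
Moreover $\|v_1\|_\omega^2\gtrsim\mu(r_0)$. For large $k$ this follows by summing \eqref{vl} over the dyadic shells between the radii $3/k$ and $1$. For bounded $k$ it follows from $\|v_1\|_{B_1\setminus B_{1/4}}\gtrsim1$. We can therefore fix $\vartheta$ so that $|\CI(v_1)|\gtrsim k\kappa$, and then $\CV\gtrsim\kappa$ by \eqref{pair}.

\smallskip
$\bullet$ Suppose $\kappa>\vartheta$. We use a wave that passes just outside the region where $V$ is strong. Let $0<t\le c_0\vartheta$ be a constant to be fixed; the implicit constants below do not depend on it. If $\eta\mu(10^{-3})\ge t$, then $\CV\gtrsim t^2$ by Lemma~\ref{Labs}. Otherwise define $\rho<10^{-3}$ by $\eta\mu(\rho)=t$. By \eqref{rho}, Lemma~\ref{Lres}(ii) applies and $k\rho\ge2\vartheta/t$. Take $u^i=v=v_\ell$ with $10k\rho\le\nu<10k\rho+1$. The inequality $|J_\nu(x)|\le(ex/2\nu)^\nu$ gives
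\[
\rho^{-1}\|v_\ell\|^2_{B_{3\rho}}\lesssim\nu\,4^{-\nu}\lesssim\nu^{-2}\lesssim t^2 .
\]
By \eqref{VXY} and \eqref{vl}, $\|V\chi v_\ell\|_Y\lesssim kt$. So Lemma~\ref{LBorn}(ii) yields
\[
\CI(v_\ell)=\lambda\|\chi v_\ell\|^2_\omega+O(kt^2).
\]
Summing \eqref{vl} over the dyadic shells between the radii $21\rho$ and $1$ gives $\|\chi v_\ell\|_\omega^2\gtrsim\mu(\rho)$, so the main term has modulus $\gtrsim kt$. We fix $t$ small, and conclude from \eqref{pair} that $\CV\gtrsim1$. \qed

\subsection{Proof of Theorem~\ref{T2} and of the corollaries}

Put $\tilde\eta=\eta L^{\frac{d-2}2}\lesssim1$, $\hat\omega(\xi)=\int\omega(y)e^{-i\xi\cdot y}dy$ and $\xi=k(\hat x-\theta)$. We begin by proving
\begin{gather}
\|u^s-u^{is}\|_\CO\lesssim\tilde\eta,\label{P1}\\
|\CA(\hat x)-\CA_0(\hat x)-\lambda\hat\omega(\xi)|\lesssim k\eta\big(\sqrt\beta+\sqrt\eta\big)\qquad\text{for all }\hat x\in S_1.\label{P2}
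\end{gather}
In the regime (R) both are immediate from $\|u^s\|_\CO+\|u^{is}\|_\CO\lesssim1$ and \eqref{pair}. In the other regimes we have, in $\CO$,
\[
u^s-u^{is}=G(\chi Vu^i)+\begin{cases}G\big(Vu^{is}+(1-\chi)Vu^i\big)&\text{in (W)},\\ G([\Delta,\chi]u^i)-u^{is}&\text{in (S)}.\end{cases}
\]
By Lemmata~\ref{Lres} and \ref{Lball} and by \eqref{VXY}--\eqref{comm}, the terms after the brace are $O(\eta)$ in $L^2(\CO)$. Here we use $\kappa r_0^{\frac{d-1}2}\lesssim\eta$ in (W), and $\beta\lesssim\rho^{\frac{d-1}2}\lesssim\eta$ in (S). For $d=2$ the first term is also $O(\eta)$, by \eqref{Vbdd}. For $d=3$ let $f_1=\chi Vu^i$ and $w_1=\Phi_k*f_1$. Then
\[
Gf_1=\chi w_1+G\big((1-\chi)f_1+[\Delta,\chi]w_1+V\chi w_1\big).
\]
Lemma~\ref{Lorth} gives $\|\chi w_1\|_X\lesssim\tilde\eta$. By that lemma and \eqref{VXY}--\eqref{comm}, the source on the right, which vanishes in $B_\rho$, has $Y$-norm $\lesssim k\tilde\eta$. This proves \eqref{P1}.

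For \eqref{P2} take $v=e^{-ik\hat x\cdot y}$. In (W) apply Lemma~\ref{LBorn}(i) with $p\asymp(\beta r_0^{\frac{d-1}2})^{1/2}$ and $q\asymp\eta(\ln(2+1/r_0))^{d-2}$. Then $\kappa p\lesssim q$, $pq\lesssim\eta\sqrt\beta$ and $q^2\lesssim\eta^2L^2\lesssim\eta^{3/2}$. In (S) apply Lemma~\ref{LBorn}(ii) with $p\lesssim\eta$ and $q\lesssim\eta L$, and note that $|\CA_0|\lesssim k\eta^2$ and $\int|V|(1-\chi^2)\lesssim k\eta\rho\lesssim k\eta^2$. This proves \eqref{P2}.

By \eqref{sizes}, the assertion \eqref{T2b} is equivalent to $\|\CA\|_{L^\infty}\asymp a_0+k\eta$. All the upper bounds in Theorem~\ref{T2} now follow from \eqref{P1}, \eqref{P2}, \eqref{mono} and Lemma~\ref{Lball}. It remains to show that
\begin{equation}\label{goal}
\|u^\infty\|_{S_1}\gtrsim\beta+\tilde\eta,\qquad\|\CA\|_{L^\infty}\gtrsim a_0+k\eta .
\end{equation}
The same ingredients give the first inequality if $\beta\ge C\tilde\eta$, and the second if $a_0\ge Ck\eta$, for a large constant $C$. If $\beta\le C\tilde\eta$, then $a_0\lesssim k\tilde\eta(k^{\frac{1-d}2}+\tilde\eta)\lesssim k\eta$. Hence it is enough to prove the following two statements.

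\smallskip
$\bullet$ \emph{If $a_0\lesssim k\eta$, then $|\CA|\gtrsim k\eta$ on a subset of $S_1$ of measure $\gtrsim k^{1-d}$. In particular, $\|u^\infty\|_{S_1}\gtrsim\eta$.}

The hypothesis gives $\eps^2\le\beta^2\lesssim\eta$. For $|\xi|\le1$ we have
\[
\re\big(\hat\omega(0)-\hat\omega(\xi)\big)=\int\omega(y)(1-\cos\xi\cdot y)\,dy\asymp|\xi|^2 .
\]
Let $k_1=\min\{1,k_-\}$, $U_1=\{\hat x:|\xi|\le ck_1\}$ and $U_2=\{\hat x:k_1/2\le|\xi|\le k_1\}$. Both sets have measure $\asymp k^{1-d}$. For small $c$, every value of $\hat\omega(\xi)$ on $U_1$ differs by $\gtrsim1$ from every value on $U_2$. The oscillation of $\CA_0$ over $U_1\cup U_2$ is $\lesssim\eps a_0\lesssim k\eta^{3/2}$. By \eqref{P2} there is a constant $\eta_1>0$ such that, for $\eta\le\eta_1$,
\[
|\CA(\hat x_1)-\CA(\hat x_2)|\gtrsim k\eta\qquad\text{for all }\hat x_1\in U_1,\ \hat x_2\in U_2 .
\]
Thus $|\CA|\gtrsim k\eta$ on all of $U_1$ or on all of $U_2$. If $\eta>\eta_1$, Lemma~\ref{Labs} gives $|\CA(\theta)|\gtrsim k$, and differentiation of the formula in \eqref{pair} gives $|\nabla\CA|\lesssim k^2$. So $|\CA|\gtrsim k$ on a cap of radius $\asymp1/k$ about $\theta$.

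\smallskip
$\bullet$ \emph{If $d=3$, $\eps\lesssim\tilde\eta$, and $M=\min\{k,1/\eta\}$ exceeds a large constant, then $\|u^\infty\|_{S_1}\gtrsim\eta\sqrt L$.}

Choose coordinates with $\theta=e_3$, write $\xi=(\xi',\xi_3)$, and let $\Xi=M^{1/3}$. We have $\eps\lesssim\sqrt L/M$, so $\eps\le1/\Xi$ and $\sqrt\beta+\sqrt\eta\lesssim1/\Xi$. Also $a_0\lesssim k\eta(\sqrt L/k+\eta L)\lesssim k\eta/\Xi$. On the cap about $\theta$ where $|\xi'|\le\Xi$ we have $|\xi_3|\le\Xi^2/k\le1/\Xi$. As $|\nabla\hat\omega|\lesssim1$, \eqref{P2} shows that on this cap
\[
\CA=\lambda\big(\hat\Pi(\xi')+O(1/\Xi)\big),\qquad\text{where }\ \Pi(y')=\int\omega(y',y_3)\,dy_3 .
\]
Since $ds(\hat x)\ge k^{-2}d\xi'$, it follows that $\|\CA\|_{S_1}\ge\eta\,(\|\hat\Pi\|_{\{|\xi'|<\Xi\}}-C)$. By \eqref{H1}, $\Pi\ge0$, and $\Pi(y')\gtrsim1/|y'|$ for $\eps<|y'|<\frac12$. Take a Schwartz function $\varphi\ge0$ on $\RR^2$ with $\varphi\ge1$ on the unit disc and $\hat\varphi$ supported in that disc. The convolution of $\Pi$ with $\Xi^2\varphi(\Xi\,\cdot)$ is $\gtrsim1/|y'|$ for $2/\Xi<|y'|<\frac14$. Plancherel's theorem gives $\|\hat\Pi\|^2_{\{|\xi'|<\Xi\}}\gtrsim\ln\Xi\asymp L$. This proves the second statement, and with it \eqref{goal}. \qed

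\begin{proof}[Proof of Corollaries~\ref{C1} and \ref{C2}]
For $k\in[k_-,k_+]$ we have $\eta\asymp\delta\asymp k_\eps^{-2}$ and $L\asymp1$, while $\alpha\asymp\beta$ is of order $\eps$ for $d=3$ and $1/|\ln\eps|$ for $d=2$. Corollary~\ref{C1} follows from the two theorems and \eqref{pair}.

For Corollary~\ref{C2}, note that $\beta\to0$ uniformly in $k\ge k_-$, that $\alpha\to0$ exactly when $\eps k\to0$, and that
\[
1/\eta\asymp1+|k-k_\eps|(1+k_\eps/k),\qquad k^2|\sigma_\eps(k)|=\big|(k_\eps/k)^2-1-i/k\big|^{-1}.
\]
The second formula gives (ii). The first gives (i) and (iii), because $k_\eps/k$ stays bounded when $|k-k_\eps|\lesssim\ln(2+k)$.
\end{proof}

\subsection{Bounds for the resolvent: Proof of Lemma~\ref{Lres}}\label{Sres}

We prove the estimate for $G_0$, together with the following claim. \emph{There is an absolute constant $c_1>0$ such that the estimate in (ii) holds with $V$ replaced by any measurable $W$ satisfying}
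\begin{equation}\label{W}
\im W\ge0,\qquad|W|\le c_1k\rho\,|x|^{-2}1_{B_\rho},\qquad\text{provided }\rho\ge r_0/c_1 .
\end{equation}
These two facts imply the lemma. For (i), write $Gf=G_0(f+VGf)$ and absorb the last term by \eqref{VXY}. For (ii), take $W=1_{B_\rho}V$. Since $\rho^{2-d}\le2\mu(\rho)$, we have $|W|\le2\Lambda\eta\mu(\rho)\,k\rho|x|^{-2}$, so \eqref{W} holds for small $c_0$. We then move $(V-W)Gf$ to the right-hand side and absorb it by \eqref{VXY}. The norms absorbed are finite because $Gf$ is radiating.

By scaling we may assume $k=1$. Then $\eps>0$ is arbitrary and $\rho\ge4\eps+2$. Let $w$ be the radiating solution of $(\Delta+1+W)w=-f$ that vanishes on $S_\eps$. It is locally in $H^2$ up to the boundary. As $\im W\ge0$, Green's formula gives
\begin{equation}\label{flux}
\|w^\infty\|_{S_1}^2\le\Big|\int f\bar w\Big| .
\end{equation}

\medskip\noindent\textbf{A weighted energy inequality.} Fix a smooth $\Theta$ with $0\le\Theta\le1$, $\Theta=1$ on $[0,\frac12]$ and $\Theta=0$ on $[1,\infty)$. For $\tau\ge0$ set
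\[
\psi(r)=\tau\Theta(r/\rho),\qquad\phi(r)=-\int_r^\infty\frac{\psi(s)}s\,ds,\qquad\Gamma=(\psi+\tfrac12)^2-r\psi' .
\]
The function $\Gamma'$ is supported in $[\rho/2,\rho]$, and $|\Gamma'|\le C(\tau^2+\tau)/\rho$. We fix an absolute $c_2\in(0,1)$ such that $|\Gamma'(r)|\le r$ whenever $\tau\le c_2\rho$, and consider only such $\tau$.

Regard $y=e^\phi r^{\frac{d-1}2}w$ and $g=e^\phi r^{\frac{d-1}2}f$ as functions of $r$ with values in $L^2(S_1)$, whose norm and inner product we write $|\cdot|$ and $\langle\cdot,\cdot\rangle$. Let $N=(-\Delta_{S_1}+(\frac d2-1)^2)^{1/2}$. Its eigenvalues are $\ell+\frac d2-1$, $\ell=0,1,\dots$. The equation becomes
\begin{equation}\label{yeq}
y''-\frac{2\psi}ry'+y+\frac{\Gamma-N^2}{r^2}\,y=-g-Wy .
\end{equation}
Let $E=|y'|^2+|y|^2+r^{-2}(\Gamma|y|^2-|Ny|^2)$. For a Lipschitz weight $m$, \eqref{yeq} gives
\begin{align*}
(mE)'={}&m'(|y'|^2+|y|^2)+\frac{4\psi m}r|y'|^2+\frac m{r^2}\Gamma'|y|^2\\
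&+\Big(\frac m{r^2}\Big)'\big(\Gamma|y|^2-|Ny|^2\big)-2m\re\langle g+Wy,y'\rangle .
\end{align*}
Fix $j\ge1$. Take $m=r^2/\rho^2$ for $r\le\rho$, and $m'=\rho r^{-2}+\rho_j^{-1}1_{(\rho_{j-1},\rho_j)}$ for $r>\rho$. For $r<\rho$ the fourth term vanishes, and the third is at least $-\frac12m'|y|^2$. For $r>\rho$ we have $\Gamma=\frac14$, $1\le m\le\frac52$ and $m'\le2m/r$. There the third term vanishes, and the fourth is at least $-\frac m{2r^3}|y|^2\ge-\frac12m'|y|^2$, because $\rho\ge2$.

We have $E(\eps)=|y'(\eps)|^2\ge0$ and $\limsup_{r\to\infty}E\le2\|w^\infty\|_{S_1}^2$. Put
\[
Q=\frac1{\rho^2}\int_\eps^\rho r(|y|^2+|y'|^2)\,dr+\frac\tau{\rho^2}\int_\eps^{\rho/2}r|y'|^2dr,\qquad
P=\sup_{j\ge1}\frac1{\rho_j}\int_{\rho_{j-1}}^{\rho_j}(|y|^2+|y'|^2)\,dr .
\]
Both are finite. Since $\phi\le0$, and $(r/\rho)^{3/2}\le1/h$ for $r<\rho$, the Cauchy-Schwarz inequality gives $\int m|g||y'|\,dr\le C(Q+P)^{1/2}\|f\|_Y$. Integrating $(mE)'$ and taking the supremum over $j$, we arrive at
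\begin{equation}\label{energy}
Q+\tfrac12P\le5\|w^\infty\|^2_{S_1}+C(Q+P)^{1/2}\|f\|_Y+2\int_\eps^\rho m|Wy||y'|\,dr .
\end{equation}

\medskip\noindent\textbf{The case $W=0$, $\rho=4\eps+2$.} Take $\tau=0$. We claim that
\begin{equation}\label{XQ}
\|w\|_X\lesssim(Q+P)^{1/2}+\|f\|_Y .
\end{equation}
Only the shell $A_0$ needs attention. If $\eps\ge1$, then $|x|\asymp\rho$ on $A_0$ and the claim is clear. If $\eps<1$, then $2\le\rho\le6$. Let $z=(1-\chi)w\in H_0^1(B_{12})$. By \eqref{Hardy} and the equation, with all norms in $L^2$,
\[
\|hz\|^2\lesssim\|\nabla z\|^2=\|z\|^2+\|w\nabla\chi\|^2+\re\int(1-\chi)f\bar z .
\]
Here $\|z\|^2\le\||x|^{1/2}z\|\,\||x|^{-1/2}z\|\lesssim(Q+P)^{1/2}\|hz\|$, and the other two terms are $\lesssim P+\|f\|_Y\|hz\|$. This proves \eqref{XQ}. Now \eqref{flux}, \eqref{energy} and \eqref{XQ} give $Q+P\lesssim\|f\|_Y^2$, and hence $\|w\|_X\lesssim\|f\|_Y$.

\medskip\noindent\textbf{The case \eqref{W}.} For small $c_1$ we have $c_2\rho\ge2$. Choose $\tau\in[c_2\rho-1,c_2\rho]$ so that $s=\tau+\frac12$ has distance $\frac12$ from the spectrum of $N$. Then $s\asymp\tau\asymp\rho$, and the unitary operator $\Sigma=\operatorname{sgn}(s-N)$ satisfies
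\[
\langle(s^2-N^2)y,\Sigma y\rangle\ge\tfrac s2|y|^2 .
\]
For $r<\rho/2$ we use the variable $t=\ln r$ and write $\dot y=ry'$. Equation \eqref{yeq} reads
\[
\ddot y-2s\dot y+(s^2-N^2)y=-r^2(1+W)y .
\]
Let $\|\cdot\|$ be the $L^2(dt)$ norm on $(\ln\eps,\ln\frac\rho2)$, so that $\|ry\|^2+\tau\|\dot y\|^2\le\rho^2Q$. Let $\Theta_1=\Theta(2r/\rho)$. We take the inner product of the equation with $\Theta_1^2\Sigma y$ and integrate by parts in $t$. There are no boundary terms, since $y=0$ at $r=\eps$. The result is
\[
\tfrac s2\|\Theta_1y\|^2\le\|\dot y\|^2+(2s+C)\|\dot y\|\|\Theta_1y\|+\|ry\|^2+c_1\rho\|\Theta_1y\|^2 .
\]
If $c_1$ is so small that $c_1\rho\le s/4$, we get $s\|\Theta_1y\|^2\le C\rho^2Q$. Thus $\|\Theta_1y\|^2$ and $\|\dot y\|^2$ are both at most $C\rho Q$. Since $m|W|\le c_1/\rho$,
\[
\int_\eps^\rho m|Wy||y'|\,dr\le\frac{c_1}\rho\Big(\|\Theta_1y\|\|\dot y\|+\int_{\rho/4}^\rho|y||y'|\,dr\Big)\le Cc_1Q,
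\]
with an absolute constant $C$. For small $c_1$ the last term of \eqref{energy} is therefore absorbed by the left-hand side. Finally, $f=0$ in $B_\rho$ and $\phi=0$ outside $B_\rho$, so \eqref{flux} gives $\|w^\infty\|^2_{S_1}\le\|f\|_YP^{1/2}$. We conclude that
\[
\|1_{\{|x|>\rho\}}w\|_X^2\le P\lesssim\|f\|_Y^2,
\]
which is the claim. \qed

\subsection{Scattering from the small ball: Proof of Lemma~\ref{Lball}}\label{Sball}

By \eqref{mono}, for all $k>0$ and $r\ge\eps$,
\begin{equation}\label{uis}
\|u^{is}(r\,\cdot)\|_{S_1}\lesssim\frac{|\Phi_k(r)|}{|\Phi_k(\eps)|}\,\|u^i\|_{L^\infty(S_\eps)} .
\end{equation}
This gives the first estimate of (i). For the second, let $\|u^i\|_{L^\infty(S_\eps)}=1$. Since $|\Phi_k(r)|\asymp r^{\frac{1-d}2}|\Phi_k(1)|$ for $r\ge r_0$, we have $\rho_j^{-1}\|u^{is}\|^2_{A_j}\lesssim\beta^2$ for $j\ge1$. For $j=0$,
\[
r_0^{-1}\|hu^{is}\|^2_{A_0}\lesssim r_0^{d-2}\int_\eps^{r_0}\frac{|\Phi_k(r)|^2}{|\Phi_k(\eps)|^2}\,dr\lesssim\begin{cases}\eps r_0,&d=3,\\ \beta^2,&d=2,\end{cases}
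\]
where for $d=2$ we used $\int_\eps^{r_0}|H_0(kr)|^2dr\lesssim1/k$. As $\beta\lesssim r_0^{\frac{d-1}2}$, (i) follows.

The bound $\CV_0\lesssim1$ follows from \eqref{cut} and Lemma~\ref{Lres}(i). The identity $\zeta u^i=-\Phi_k*[\Delta,\zeta]u^i$ gives $\|u^i\|_{L^\infty(B_1)}\lesssim k^{\frac{d-1}2}\|u^i\|_{B_R}$, so (i) also yields $\CV_0\lesssim\alpha$.

For the lower bounds let $s=\eps k$ and $t_\ell=-J_\nu(s)/H_\nu(s)$, with $\nu=\ell+\frac d2-1$. Separation of variables shows that $|\CI_0(v_\ell)|=\frac2\pi k|t_\ell|$ when $u^i=v_\ell$. For a plane wave it shows that
\[
\|\gamma\CA_0\|_{S_1}^2\asymp k^{1-d}\sum_{\ell\ge0}(\ell+1)^{d-2}|t_\ell|^2 .
\]
For $s\le1$ we have $|t_0|\asymp\alpha$ and $|t_1|\lesssim s^2$. For $s\ge1$ we use the Wronskian relation
\[
|t_{\ell+1}-t_\ell|=\frac2{\pi s|H_\nu(s)||H_{\nu+1}(s)|}.
\]
The right-hand side is $\gtrsim1$ for $\ell=0$, and by \eqref{Nich} also whenever $\nu+1\le s/2$. Hence $|t_0|+|t_1|\gtrsim1$, and the sum above is $\gtrsim s^{d-1}\asymp\alpha^2$. With \eqref{pair} and \eqref{vl}, this proves (ii) and the first estimate of (iii).

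That estimate, and \eqref{opt} with $V=0$, give $\|\CA_0\|_{L^\infty}\gtrsim\beta/|\gamma|+k\beta^2\asymp a_0$. On the other hand, Green's formula with $\rho=r_0$ gives
\[
\CA_0(\hat x)=\int_{A_1}u^{is}\,[\Delta,\chi]e^{-ik\hat x\cdot y}\,dy .
\]
By \eqref{uis} this is $\lesssim kr_0^{-1}\cdot r_0^{\frac{d+1}2}\beta=a_0$. Differentiation in $\hat x$ costs a factor $kr_0$. The radiating solution with constant Dirichlet data has a constant far field, so in estimating $\nabla\CA_0$ we may replace the data $-u^i$ by $1-u^i=O(\min\{1,s\})$. Since $kr_0\min\{1,s\}\lesssim s$, we obtain $|\nabla\CA_0|\lesssim sa_0$. \qed

\subsection{The first Born term: Proof of Lemma~\ref{Lorth}}\label{Sorth}

The operator $Kg=k\,\overline{u^i}\,\Phi_k*(gu^i)$ is a convolution, because $u^i$ is a plane wave. By \eqref{AH}, $\|Kg\|_{B_r}\lesssim\sqrt{rs}\|g\|_{L^2}$ if $g$ is supported in $\overline B_s$ and $r,s\ge\rho$. We must show that $\|K(\chi\omega)\|_{B_r}^2\lesssim r\ln(2+1/\rho)$. This is clear if $\rho>\frac14$, since $\chi\omega$ is then bounded.

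Otherwise let $n\ge1$ be the largest integer with $\rho_{n+1}\le1$. With $\chi_j=\chi(2^{-j}\cdot)$ write
\[
\chi\omega=\chi_n\omega+\sum_{j=1}^n\omega_j,\qquad\omega_j=(\chi_{j-1}-\chi_j)\omega .
\]
The function $\chi_n\omega$ is bounded, so $\|K(\chi_n\omega)\|_{B_r}\lesssim\sqrt r$. Each $\omega_j$ is supported in $\overline B_{2\rho_j}$. By \eqref{H1} and \eqref{H2}, $\|\omega_j\|_{L^1}\lesssim\rho_j$ and $\|\omega_j\|_{L^2}+\rho_j\|\nabla\omega_j\|_{L^2}\lesssim\rho_j^{-1/2}$. Therefore $z_j=K\omega_j$ satisfies
\begin{equation}\label{zj}
\|z_j\|_{B_r}+\rho_j\|\nabla z_j\|_{B_r}\lesssim\sqrt r\qquad\text{for all }r\ge\rho .
\end{equation}
If $\rho_j>r$, the H\"older and Sobolev inequalities give $\|z_j\|_{B_r}\lesssim r\|z_j\|_{L^6(B_{\rho_j})}\lesssim r\rho_j^{-1/2}$. The sum of these terms is $O(\sqrt r)$.

The remaining terms are almost orthogonal. Let $\rho_i\le\rho_j\le r$. Let $\zeta_r\in C_c^\infty(B_{2r})$ satisfy $0\le\zeta_r\le1$, $\zeta_r=1$ on $B_r$ and $|\nabla\zeta_r|\lesssim1/r$. Let $\varphi_t$ be a standard even mollifier supported in $B_t$, with $t=\sqrt{\rho_i\rho_j}$. Then
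\[
\int\zeta_rz_i\bar z_j=\int(\varphi_t*z_i)\,\zeta_r\bar z_j+\int z_i\big(\zeta_r\bar z_j-\varphi_t*(\zeta_r\bar z_j)\big).
\]
We have $\varphi_t*z_i=K(\varphi_t*\omega_i)$, where $\varphi_t*\omega_i$ is supported in $\overline B_{3t}$ and has $L^2$ norm $\lesssim t^{-3/2}\rho_i$. So the first integral is $O(r\rho_i/t)$. The second is at most $t\|z_i\|_{B_{3r}}\|\nabla(\zeta_rz_j)\|_{L^2}\lesssim rt/\rho_j$, by \eqref{zj}. Both bounds equal $r\,2^{-(j-i)/2}$. Consequently
\[
\Big\|\sum_{j\le n,\ \rho_j\le r}z_j\Big\|_{B_r}^2\lesssim r\sum_{i,j=1}^n2^{-|i-j|/2}\lesssim rn\lesssim r\ln(2+1/\rho),
\]
which completes the proof. \qed

\section*{Appendix}
\subsection*{Small wave numbers}

We complete the proof of Theorem~\ref{T1} by treating $k\le k_*$, where $k_*=k_*(\Lambda,R)$ is small. For $k\ge k_*$, Section~\ref{Sscat} applies with $k_-=k_*$. This includes part (iii), since for $k_*\le k\le1$ the expressions in (ii) and (iii) are both comparable to $\beta+|\lambda|$.

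Write $b=b(k)\asymp|\Phi_k(1)|$. Then $\alpha\asymp\beta$ and $\delta=b|\lambda|\le8k^2b$. Hence $\delta$ and $\delta^2/|\lambda|$ tend to $0$ with $k$, uniformly in $\eps$ and $k_\eps$.

Let $w=G(\omega g)$ or $w=G_0(\omega g)$. Differentiating \eqref{mono} at $r=R$, we obtain
\[
-\re\int_{S_R}\bar w\,\partial_rw\ge-(\ln|\Phi_k|)'(R)\,\|w\|^2_{S_R}\gtrsim b^{-1}\|w\|^2_{S_R}.
\]
Integration by parts, Poincar\'e's inequality and \eqref{Hardy} then give
\[
b^{-1}\|w\|^2_{H^1(B_R)}\lesssim k^2\|w\|^2_{H^1(B_R)}+\|g\|_\omega\|w\|_{H^1(B_R)}.
\]
For small $k_*$ it follows that
\begin{equation}\label{low}\tag{A.1}
\|w\|_\omega+\|w\|_\CO\lesssim b\|g\|_\omega .
\end{equation}

Let $\|u^i\|_{B_R}\lesssim1$. By interior regularity $u^i$ is bounded in $C^1(\overline B_2)$, and by \eqref{uis}, $\|u^{is}\|_\omega\lesssim\|u^i\|_{L^\infty(S_\eps)}$. Applying \eqref{low} to $u-u_0=G(Vu_0)$ we get
\begin{equation}\label{low2}\tag{A.2}
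\|u-u_0\|_\omega+\|u^s-u^{is}\|_\CO\lesssim\delta .
\end{equation}
With \eqref{uis} this proves part (i), and also $\CV\lesssim\beta+\delta$.

The radial incident field with $u^i(0)=1$ has $\|u^{is}\|_\CO\asymp\beta$. So if $\beta\ge C\delta$ with $C$ large, then $\CV\asymp\beta$, in agreement with both (ii) and (iii). From now on we assume $\eps\le\beta\lesssim\delta$.

Take $u^i=v=k^{-1}\sin(kx_1)$. Then $|u^i|\le\eps$ on $S_\eps$ and $\|v\|_\omega\asymp1$. By \eqref{pair} and \eqref{uis}, $|\CI_0(v)|\lesssim\beta\eps$. Hence \eqref{Green} and \eqref{low2} give $\CI(v)=\lambda\|v\|_\omega^2+O(\delta^2)$, and therefore
\begin{equation}\label{low3}\tag{A.3}
\CV\gtrsim|\lambda| .
\end{equation}
For $d=3$ we have $|\lambda|=\delta$, so part (ii) is proved.

Finally, consider the radial cloak with $d=2$, and any incident field with $\|u^i\|_{B_R}\le1$. The errors below are measured in $L^2(\CO)$. Since $u^i=u^i(0)+O(\eps)$ on $S_\eps$, $\Phi_k(|x|)=\Phi_k(1)+O(1)$ in $\CO$, and $1/|\Phi_k(\eps)|\lesssim|\lambda|$, \eqref{mono} gives
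\[
u^{is}=-u^i(0)\frac{\Phi_k(|x|)}{\Phi_k(\eps)}+O(\eps\beta)=-u^i(0)\frac{\Phi_k(1)}{\Phi_k(\eps)}+O(|\lambda|).
\]
As $\int_0^2|\Phi_k(r)|^2dr\lesssim b^2$, \eqref{uis} also gives $\|u^{is}\|_\omega\lesssim\beta$, so that $\|u-u^i\|_\omega\lesssim\delta$. By \eqref{low},
\[
u^s-u^{is}=G_0(Vu)=G_0(Vu^i)+O(\delta^2).
\]
Let $w_1=\Phi_k*(Vu^i)$. From $|\Phi_k(|x-y|)-\Phi_k(1)|\lesssim1+|\ln|x-y||$ we obtain, uniformly in $B_R$,
\[
w_1=\lambda\Phi_k(1)\int\omega u^i+O(|\lambda|).
\]
In particular $w_1=O(\delta)$ on $S_\eps$, so $G_0(Vu^i)=w_1+O(\beta\delta)$ by \eqref{mono}. The weight $\omega$ is radial and $\int\omega=|B_2\setminus B_1|=3\pi$. The mean value property therefore gives $\int\omega u^i=3\pi u^i(0)+O(k^2)$. Collecting these estimates, we find
\[
u^s=u^i(0)\,\Phi_k(1)\Big(3\pi\lambda-\frac1{\Phi_k(\eps)}\Big)+O(|\lambda|).
\]
The supremum of $|u^i(0)|$ over the incident fields under consideration is $\asymp1$. Together with \eqref{low3}, this proves part (iii). \qed

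\end{document}
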